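\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\gst}{\gamma^{\mathrm{st}}}

\title{Optimal contraction rates of Lindblad flows under arbitrary Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lindblad equation, Dobrushin's ergodicity coefficient, contraction rate, quantum memory, amplitude damping, logarithmic Sobolev inequality}
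\subjclass[2020]{Primary 81S22; Secondary 47D07, 60J27, 81Q93}

\begin{document}

\begin{abstract}
We study how slowly an open quantum system can forget its initial state when the dissipator is fixed and the Hamiltonian is an arbitrary function of time. We give a lower bound on the trace norm contraction rate in terms of a conductance of the jump operators, with an exponent that is optimal in every dimension. For $n$ systems subject to independent and identical noise, we show that the longest possible lifetime of a bit is infinite, or is $\Theta(\log n)$, $e^{\Theta(n)}$ or $e^{\Theta(n^2)}$, according to an algebraic criterion. The classification covers every noise on qubits and qutrits, and every noise with finitely many minimal invariant subspaces. The superexponential class contains amplitude damping. These results answer a question of Wolff, Malz and Trivedi.
\end{abstract}

\maketitle

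\section{Introduction}

\subsection{Motivation: from ergodicity coefficients to quantum memories}
Let $\mM_N$ denote the space of complex $N\times N$ matrices, with $N\geq2$. A family of {\em jump operators} $L_1,\dots,L_r\in\mM_N$, not all zero, defines the {\em dissipator}
\[
\cD(X):=\sum_{k}\Big(L_kXL_k^*-\tfrac12L_k^*L_kX-\tfrac12XL_k^*L_k\Big).
\]
It models the action of an environment which cannot be modified. What can be chosen is the {\em Hamiltonian}, a locally integrable function $H$ on $[0,\infty)$ with Hermitian values. The state evolves according to the Lindblad equation
\begin{align}\label{e-lindblad}
\dot X(t)=-\mathrm{i}[H(t),X(t)]+\cD(X(t)),
\end{align}
whose flow $\Phi^H_t:X(0)\mapsto X(t)$ is a quantum channel.

The ability of a channel $\Phi$ to retain one bit is measured by the noncommutative version of Dobrushin's ergodicity coefficient~\cite{Dob56,Rus94,RKW11,GQ13},
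\[
\delta(\Phi):=\max_{\rho,\sigma}\tfrac12\|\Phi(\rho)-\Phi(\sigma)\|_1,
\]
where $\rho,\sigma$ are density matrices and $\|\cdot\|_1$ is the trace norm. We set $\Delta(t):=\sup_H\delta(\Phi_t^H)$, and we define the {\em contraction rate} and the {\em memory time} of the dissipator by
\[
\gamma(\cD):=-\lim_{t\to\infty}\frac{\log\Delta(t)}{t},\qquad
\tau(\cD):=\inf\{t:\ \Delta(t)\leq\tfrac12\}.
\]
Thus $\gamma(\cD)$ is the optimal rate of exponential forgetting that holds uniformly over all Hamiltonians, and $\tau(\cD)$ is the longest time for which a Hamiltonian can protect a bit against the noise.

These quantities are understood when $\cD$ is {\em unital}, meaning that $\cD(I)=0$, because the entropy is then a Lyapunov function for every $H$. This argument goes back to Aharonov, Ben-Or, Impagliazzo and Nisan~\cite{ABIN96}. Pastawski, Kay, Schuch and Cirac~\cite{PKSC09} used it to show that $n$ depolarizing qubits have a memory time of order $\log n$. M\"uller-Hermes, Stilck Fran\c{c}a and Wolf~\cite{MSW16} proved entropy estimates of the same kind for all primitive unital noises. A non-unital noise, on the other hand, can remove entropy. Ben-Or, Gottesman and Hassidim~\cite{BGH13} showed, for qubits and in discrete time, that this allows one to compute for an exponentially long time.

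For general dissipators, Wolff, Malz and Trivedi~\cite{WMT26} recently proved that a positive Hamiltonian-independent rate exists if and only if the jump operators do not have two nonzero orthogonal common invariant subspaces. (See~\cite{YH26,MB26} for relaxation criteria concerning a given drive.) They left open the problem of determining the optimal rates. They observed that the rates given by their proof decrease very rapidly with the dimension, and they raised the question of obtaining, beyond restricted classes, bounds comparable to those of the unital case. This is the problem considered here.

\subsection{Main results}
Throughout, projections are orthogonal, $P^\perp:=I-P$, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A subspace is {\em invariant} if it is invariant under every $L_k$. We define the {\em flux} from a projection $P$ to a projection $R$, and the {\em strength} of the noise, by
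\[
F(P,R):=\sum_k\|RL_kP\|_2^2,\qquad \Gamma:=\Big\|\sum_kL_k^*L_k\Big\|.
\]
The {\em conductance} of the jump operators is
\[
\kappa:=\min\{F(P,P^\perp)+F(Q,Q^\perp):\ P,Q\text{ nonzero projections},\ PQ=0\}.
\]
The criterion of~\cite{WMT26} reads $\kappa>0$. Our first result is its optimal quantitative form.

\begin{theo}[Contraction rate of a general dissipator]\label{th-general}
Every dissipator on $\mM_N$ satisfies
\begin{align}\label{e-general}
\Gamma\Big(\frac{\kappa}{30\,\Gamma}\Big)^{N-1}\leq\gamma(\cD)\leq2\kappa.
\end{align}
The lower bound is optimal up to the value of the constant $30$: for every $N\geq2$ and $\varepsilon\in(0,1]$, there are jump operators such that $\varepsilon/12\leq\kappa/\Gamma\leq\varepsilon$ and $\gamma(\cD)\leq\Gamma(12\kappa/\Gamma)^{N-1}$.
\end{theo}

So a universal rate cannot avoid an exponential dependence on $N$. For a many-body system, this is doubly exponential in the number of sites. Our second and main result gives the true rate when the noise acts independently on the sites.

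Let $\cD$ be a dissipator on $\mM_d$. For $A\in\mM_d$, let $A^{(j)}$ denote the copy of $A$ acting on the $j$th factor of $(\CC^d)^{\otimes n}$. Let $\cD_n$ be the dissipator whose jump operators are all the $L_k^{(j)}$, and put $\gamma_n:=\gamma(\cD_n)$, $\tau_n:=\tau(\cD_n)$. The Hamiltonian acts on all $n$ sites, with no restriction on its norm or locality. We say that $\cD$ is {\em irreducible} if its only invariant subspaces are $\{0\}$ and $\CC^d$, and {\em reducible} otherwise. This notion refers to the jump operators alone.

If $\cD$ has two nonzero orthogonal invariant subspaces, then so does $\cD_n$, whence $\gamma_n=0$ and $\tau_n=\infty$. The other cases are as follows.

\begin{theo}[Contraction rate of independent noise]\label{th-class}
Let $\cD$ be a dissipator on $\mM_d$ with $\kappa>0$. The following estimates hold as $n\to\infty$, with constants depending only on $\cD$.
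\begin{itemize}
\item[(i)] If $\cD$ is unital, then it is irreducible, $\gamma_n=\Theta(1)$ and $\tau_n=\Theta(\log n)$.
\item[(ii)] If $\cD$ is irreducible and not unital, then $\gamma_n=e^{-\Theta(n)}$ and $\tau_n=e^{\Theta(n)}$.
\item[(iii)] If $\cD$ is reducible, then $\gamma_n\leq e^{-\Omega(n^2)}$ and $\tau_n\geq e^{\Omega(n^2)}$. If in addition $\cD$ has finitely many minimal nonzero invariant subspaces, then
\[
\gamma_n=e^{-\Theta(n^2)},\qquad\tau_n=e^{\Theta(n^2)}.
\]
\end{itemize}
In each case, time-independent Hamiltonians achieve the upper bound on $\gamma_n$ and the lower bound on $\tau_n$.
\end{theo}

Case~(i) is essentially known~\cite{PKSC09,MSW16}, and is included for completeness. Cases~(ii) and~(iii) show that no non-unital noise admits a bound comparable to the unital one.

The finiteness condition in~(iii) follows from $\kappa>0$ when $d\leq3$, or when there is a single jump operator (Remark~\ref{rem-finite}). It cannot be removed. Without it, deciding whether $\gamma_n=0$ contains the zero-error coding problem for an arbitrary quantum channel (Proposition~\ref{p-zero}), and we do not determine the order of $\gamma_n$ in that case.

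\begin{example}\label{ex-qubit}
A qubit in a thermal bath has jump operators $\sqrt a\,e_0e_1^*$ and $\sqrt b\,e_1e_0^*$, where $(e_0,e_1)$ is the standard basis, $a>0$ and $0\leq b\leq a$. The memory time of $n$ such qubits is $\Theta(\log n)$ at infinite temperature ($b=a$). It is $e^{\Theta(n)}$ at finite positive temperature ($0<b<a$), and it is $e^{\Theta(n^2)}$ at zero temperature ($b=0$, amplitude damping). The last regime disappears if unitary controls can only be applied at a fixed time step, see Remark~\ref{rem-discrete}.
\end{example}

Section~\ref{sec-pre} collects facts on the ergodicity coefficient and on the motion of eigenvalues. Theorem~\ref{th-general} is proved in Section~\ref{sec-general}. In Section~\ref{sec-slow} we construct the Hamiltonians which slow down independent noise. The matching bounds, valid for all Hamiltonians, are proved in Section~\ref{sec-irr} for irreducible noise and in Section~\ref{sec-red} for reducible noise.

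\section{Preliminaries}\label{sec-pre}

\subsection{Ergodicity coefficient and contraction rate}
Let $\omega(Y):=\lambda_{\max}(Y)-\lambda_{\min}(Y)$ be Hopf's oscillation of a Hermitian matrix $Y$. For a channel $\Phi$ with adjoint $\Phi^\star$, we have
\begin{align}\label{e-dual}
\delta(\Phi)=\sup_{\tr X=0,\ X\neq0}\frac{\|\Phi(X)\|_1}{\|X\|_1}
=\sup_{\omega(Y)\neq0}\frac{\omega(\Phi^\star(Y))}{\omega(Y)},
\end{align}
where $X$ and $Y$ are Hermitian; see~\cite{Rus94,RKW11} for the first equality and~\cite[Theorem~1.1]{GQ13} for the second. In particular, $\Delta$ is nonincreasing and submultiplicative. By Fekete's lemma, the limit defining $\gamma=\gamma(\cD)$ exists, and $\Delta(t)\geq e^{-\gamma t}$ for all $t$. Hence, for every $T>0$,
\begin{align}\label{e-basic}
\gamma\geq\frac{1-\Delta(T)}{T},\qquad
\frac{\log2}{\gamma}\leq\tau\leq\frac{2T}{1-\Delta(T)}.
\end{align}

When $H$ is constant, the generator $Y\mapsto\mathrm{i}[H,Y]+\cD^\star(Y)$ acts on the quotient $\mM_N/\CC I$. Let $-g(H)$ be the largest real part of its eigenvalues on this quotient. Since $\omega$ is a norm on Hermitian matrices modulo $I$, and a spectral radius is at most any operator norm, \eqref{e-dual} gives $\delta(\Phi_t^H)\geq e^{-g(H)t}$. Therefore
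\begin{align}\label{e-static}
\gamma(\cD)\leq\gst(\cD):=\inf_{H\text{ constant}}g(H).
\end{align}

\subsection{Fluxes and eigenvalues}
The flux $F(P,R)=\sum_k\tr(RL_kPL_k^*)$ is additive in each variable, and $F(P,I)\leq\Gamma\tr P$. Taking projections of rank one, we get $\kappa\leq2\Gamma$. The range of $P$ is invariant if and only if $F(P,P^\perp)=0$. We also have
\begin{align}\label{e-balance}
\tr(P\,\cD(I))=F(P^\perp,P)-F(P,P^\perp).
\end{align}

To an orthonormal basis $(e_a)$ we associate the rates
\[
w_{ab}:=\sum_k|\langle e_b,L_ke_a\rangle|^2,\qquad\text{so that}\qquad\sum_bw_{ab}\leq\Gamma.
\]
If $X=\sum_ax_ae_ae_a^*$ and $Y=\sum_ay_ae_ae_a^*$, then $\tr(Y[H,X])=0$, and expanding $\cD$ gives
\begin{align}\label{e-classical}
\tr\big(Y(-\mathrm{i}[H,X]+\cD(X))\big)=\sum_{a,b}w_{ab}\,x_a(y_b-y_a).
\end{align}
Thus the eigenvalues follow a classical Markov dynamics, on which the Hamiltonian acts only through the choice of the basis. This observation is standard in quantum control, see~\cite{MEDS23}. We use it in the following form, which requires no regularity of the eigenvectors.

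\begin{lemma}\label{l-envelope}
Let $X$ be a Hermitian solution of~\eqref{e-lindblad}, let $\mathcal P$ be a compact set of projections, and let $\lambda\geq0$. The function
\[
S(t):=\max_{P\in\mathcal P}\tr\big(P(X(t)-\lambda I)\big)
\]
is locally absolutely continuous, and the following holds for almost every $t$. If $X(t)=\sum_ax_ae_ae_a^*$ and the maximum is attained at $P=\sum_{a\in A}e_ae_a^*$, then
\[
\dot S(t)\leq-\sum_{a\in A,\ b\notin A}w_{ab}\,x_a+\Gamma\sum_{a\notin A}(x_a)_+.
\]
\end{lemma}
\begin{proof}
The function $S$ is a Lipschitz function of $X$. Consider a time $t>0$ at which $S$ is differentiable and~\eqref{e-lindblad} holds. The nonnegative function $s\mapsto S(s)-\tr(P(X(s)-\lambda I))$ vanishes at $t$, so $\dot S(t)=\tr(P\dot X(t))$. By~\eqref{e-classical}, this equals
\[
-\sum_{a\in A,\ b\notin A}w_{ab}\,x_a+\sum_{a\notin A,\ b\in A}w_{ab}\,x_a.
\]
We conclude using $\sum_bw_{ab}\leq\Gamma$.
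\end{proof}

We call a solution of~\eqref{e-lindblad} {\em normalized} if it is Hermitian and traceless, with $\|X(0)\|_1=2$. The positive and negative parts of $X(t)$ then have the same trace, which is nonincreasing in $t$ and at most $1$. By~\eqref{e-dual}, $\Delta(t)$ is the supremum of $\tr X(t)_+$ over all Hamiltonians and all normalized solutions.

\section{The contraction rate of a general dissipator}\label{sec-general}

\subsection{A bound valid for all Hamiltonians}

\begin{theo}\label{th-lower}
For every $T>0$,
\[
1-\Delta(T)\geq e^{-2\Gamma T}\,\frac{(\kappa T/4)^{N-1}}{(N-1)!}.
\]
\end{theo}
\begin{proof}
Let $X$ be a normalized solution, with eigenvalues $x_1\geq\dots\geq x_N$ and corresponding orthonormal eigenvectors $e_1,\dots,e_N$. For $0\leq k\leq N-1$, put
\[
u_k:=1-\sum_{a\leq k}(x_a)_+=1-\max_{\operatorname{rank}P\leq k}\tr(PX).
\]
Then $u_0=1$ and $u_k\geq\sum_{a>k}(x_a)_+\geq0$. Moreover $u_{N-1}=1-\tr X_+$, because $x_N\leq0$.

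Let $k\geq1$ and $P_k:=\sum_{a\leq k}e_ae_a^*$. At almost every time, Lemma~\ref{l-envelope} gives the following. If $x_k>0$, then $x_k=u_{k-1}-u_k$ and
\[
\dot u_k\geq F(P_k,P_k^\perp)(u_{k-1}-u_k)-\Gamma u_k.
\]
If $x_k\leq0$, then $u_{k-1}=u_k$, and $\dot u_k\geq0$, since the maximum is attained at the support of $X_+$. In both cases $\dot u_k\geq-\Gamma u_k$.

Let $\Omega_+$ be the measurable set of times at which
\begin{align}\label{e-cascade}
\dot u_k\geq\frac\kappa2(u_{k-1}-u_k)-\Gamma u_k\qquad\text{for all }1\leq k\leq N-1.
\end{align}
Define $\Omega_-$ in the same way from the solution $-X$. At almost every time outside $\Omega_+$, there is a nonzero projection $P$ below the support of $X_+$ with $F(P,P^\perp)<\kappa/2$. Outside $\Omega_-$, there is likewise such a projection $Q$ below the support of $X_-$. By the definition of $\kappa$, both cannot exist at once. So $\Omega_+\cup\Omega_-$ has full measure. Replacing $X$ by $-X$ if necessary, we may assume that $m(t):=|\Omega_+\cap[0,t]|$ satisfies $m(T)\geq T/2$.

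Set $v_k(t):=e^{2\Gamma t}u_k(t)$. Since $\kappa\leq2\Gamma$, inequality~\eqref{e-cascade} gives $\dot v_k\geq\frac\kappa2v_{k-1}$ on $\Omega_+$, and $\dot v_k\geq0$ holds almost everywhere. Starting from $v_0\geq1$, we get by induction
\[
v_k(t)\geq\frac{(\kappa\,m(t)/2)^k}{k!}.
\]
It remains to take $k=N-1$ and $t=T$.
\end{proof}

Take $T=(N-1)/\Gamma$, and use $k^k/k!\geq k$ with $k=N-1$. Then~\eqref{e-basic} gives $\gamma\geq\Gamma(\kappa/(4e^2\Gamma))^{N-1}$. Since $4e^2<30$, the lower bound in~\eqref{e-general} follows.

\subsection{Time-independent Hamiltonians and lumped chains}
Let $R_0,\dots,R_M$, with $M\geq1$, be nonzero projections with sum $I$. The associated {\em lumped chain} is the Markov chain on $\{0,\dots,M\}$ with generator
\[
(Wh)_i:=\sum_j\frac{F(R_i,R_j)}{\tr R_i}\,(h_j-h_i).
\]
The next proposition shows that each of its eigenvalues can be approached using a strong Hamiltonian. The last step of the proof is classical first order perturbation theory~\cite{Kat66}.

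\begin{prop}\label{p-lump}
If $Wh=zh$ for some nonconstant $h\in\CC^{M+1}$, then $\gst(\cD)\leq-\operatorname{Re}z$.
\end{prop}
\begin{proof}
Let $Y:=\sum_ih_iR_i$. We have
\[
\tr(R_i\cD^\star(Y))=\sum_jF(R_i,R_j)(h_j-h_i)=zh_i\tr R_i.
\]
Every square complex matrix is unitarily similar to a matrix whose diagonal entries are all equal~\cite[\S2.2]{HJ13}. We apply this to the compression of $\cD^\star(Y)$ to the range of each $R_i$. We obtain an orthonormal basis of $\CC^N$ in which $Y$ is diagonal and the diagonal part of $\cD^\star(Y)$ is $zY$.

In this basis, write $\mM_N/\CC I=V_0\oplus V_1$, where $V_0$ consists of the diagonal matrices modulo $I$, and $V_1$ of the matrices with zero diagonal. Let $(D_{ij})_{i,j\in\{0,1\}}$ be the blocks of $\cD^\star$. Since $Y\notin\CC I$, the number $z$ is an eigenvalue of $D_{00}$. Let $H_0$ be real and diagonal, with distinct entries. The map $\mathrm{i}[H_0,\cdot]$ vanishes on $V_0$ and restricts to an invertible map $J$ of $V_1$. The characteristic polynomial $\chi_\Lambda$ of $\mathrm{i}[\Lambda H_0,\cdot]+\cD^\star$ on $\mM_N/\CC I$ satisfies
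\[
\frac{\chi_\Lambda(\zeta)}{\Lambda^{\dim V_1}}
=\det\begin{pmatrix}\zeta-D_{00}&-D_{01}\\-D_{10}/\Lambda&(\zeta-D_{11})/\Lambda-J\end{pmatrix}
\longrightarrow\det(\zeta-D_{00})\det(-J)
\]
as $\Lambda\to\infty$, locally uniformly in $\zeta$. By Hurwitz's theorem, $\chi_\Lambda$ has a root tending to $z$. Hence $\limsup_{\Lambda\to\infty}g(\Lambda H_0)\leq-\operatorname{Re}z$.
\end{proof}

\begin{coro}\label{c-upper}
We have $\gst(\cD)\leq2\kappa$.
\end{coro}
\begin{proof}
Let $P,Q$ attain the minimum defining $\kappa$, and consider the lumped chain of $P$, $Q$ and $I-P-Q$, omitting the last projection if it is zero. The total exit rates $a,b$ of the first two states satisfy $a+b\leq\kappa$. If there are two states, the characteristic polynomial of $W$ is $\zeta(\zeta+a+b)$, and we take $z=-(a+b)$.

Otherwise, let $c$ be the third exit rate. The characteristic polynomial is $\zeta(\zeta^2+s\zeta+p)$, where $s=a+b+c$ and $p$ is the sum of the principal minors of order two. So $0\leq p\leq ab+ac+bc\leq(a+b)s$. If $s=0$, we take $z=0$. If $s>0$, the quadratic factor has a root $z$ with $-\operatorname{Re}z\leq2p/s\leq2\kappa$. Indeed, if $s^2\geq4p$, one root is $-2p/(s+\sqrt{s^2-4p})$, and if $s^2<4p$, then $-\operatorname{Re}z=s/2<2p/s$.

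The eigenvalue $0$ of a Markov generator is semisimple, so in all cases $z$ has a nonconstant eigenvector. We apply Proposition~\ref{p-lump}.
\end{proof}

Together with~\eqref{e-static}, this proves the upper bound in~\eqref{e-general}. Much smaller rates arise from lumped chains with two wells.

\begin{coro}\label{c-birth}
Suppose that $F(R_i,R_{i'})=0$ whenever $|i-i'|>1$, and put $F_i^\pm:=F(R_i,R_{i\pm1})$. Let $0\leq m<M$. Suppose that $F_i^->0$ for $1\leq i\leq m$, and that $F_i^+>0$ for $m<i<M$. Then
\[
\gst(\cD)\leq\frac{F_0^+}{\tr R_0}\prod_{i=1}^{m}\frac{F_i^+}{F_i^-}
+\frac{F_M^-}{\tr R_M}\prod_{i=m+1}^{M-1}\frac{F_i^-}{F_i^+}.
\]
\end{coro}
\begin{proof}
The lumped chain is a birth and death chain with rates $q_i^\pm=F_i^\pm/\tr R_i$. Assume first that all these rates are positive, and let $\pi$ be the reversible probability measure. The Rayleigh quotient of the indicator of $A=\{0,\dots,m\}$ bounds the second smallest eigenvalue of $-W$ by
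\[
\frac{\pi_mq_m^+}{\pi(A)\pi(A^c)}
=\frac{\pi_mq_m^+}{\pi(A)}+\frac{\pi_{m+1}q_{m+1}^-}{\pi(A^c)}
\leq\frac{\pi_mq_m^+}{\pi_0}+\frac{\pi_{m+1}q_{m+1}^-}{\pi_M}.
\]
By the relations $\pi_iq_i^+=\pi_{i+1}q_{i+1}^-$, the last expression is the announced bound. By continuity, this eigenvalue estimate remains valid when some of the rates in the numerators vanish. We apply Proposition~\ref{p-lump}.
\end{proof}

\subsection{Optimality of the exponent}
We complete the proof of Theorem~\ref{th-general}. Let $e_0,\dots,e_{N-1}$ be the standard basis, and take the jump operators
\[
e_ie_i^*\quad(0\leq i\leq N-1),\qquad
\sqrt\varepsilon\,e_{i+1}e_i^*\quad(0\leq i\leq N-2),\qquad
e_{i-1}e_i^*\quad(1\leq i\leq N-2).
\]
Then $1\leq\Gamma\leq3$. The pair of projections $e_0e_0^*$, $e_{N-1}e_{N-1}^*$ shows that $\kappa\leq\varepsilon$. Conversely, a projection $P$ with diagonal entries $p_i$ satisfies
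\[
F(P,P^\perp)\geq\sum_{i=0}^{N-1}p_i(1-p_i)+\varepsilon\sum_{i=0}^{N-2}p_i(1-p_{i+1}).
\]
Among two nonzero projections with product zero, one of them, say $P$, has $p_{N-1}\leq1/2$. If all its $p_i$ are at most $1/2$, the first sum is at least $1/2$. Otherwise, the last index $i$ with $p_i>1/2$ contributes at least $\varepsilon/4$ to the second term. Hence $\kappa\geq\varepsilon/4$, and $\varepsilon/12\leq\kappa/\Gamma\leq\varepsilon$.

Finally, we apply Corollary~\ref{c-birth} with $R_i=e_ie_i^*$, $M=N-1$ and $m=N-2$. Since $F_M^-=0$, we get $\gamma\leq\varepsilon^{N-1}\leq\Gamma(12\kappa/\Gamma)^{N-1}$.\qed

\section{Slow Hamiltonians for independent noise}\label{sec-slow}
From now on, $\cD$ is a dissipator on $\mM_d$ of strength $\Gamma$, except in Section~\ref{subsec-words}. The dissipator $\cD_n$ acts in dimension $N=d^n$ and has strength $n\Gamma$.

The construction below is easiest to describe for amplitude damping. Fix a number $a$ of excitations, well below $n/2$, and lump together the states having $a-i$ excitations and those having $a+i$ excitations. The latter are more numerous, by a factor exponential in $i$. So a decay most likely takes place from $a+i$, and brings the system back towards $a$. To escape, the system must follow the unlikely branch for each $i$ up to a multiple of $n$. The product of these probabilities is $e^{-\Omega(n^2)}$. The general idea of using the noise itself as a resource for protection appears in~\cite{PKSC09,BGH13}.

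\begin{theo}\label{th-slow}
Let $E\in\mM_d$ be a projection, and put $\alpha:=F(E,E^\perp)$, $\beta:=F(E^\perp,E)$. If $\alpha>\beta$, then $\gst(\cD_n)\leq e^{-\Omega(n)}$. If $\alpha>\beta=0$, then $\gst(\cD_n)\leq e^{-\Omega(n^2)}$.
\end{theo}
\begin{proof}
Let $p$ be the rank of $E$, so that $0<p<d$. Let $\Pi_k$ be the sum of all the tensor products of $k$ factors $E$ and $n-k$ factors $E^\perp$. A jump operator acts on one site, so the fluxes of $\cD_n$ satisfy $F(\Pi_k,\Pi_l)=0$ for $|k-l|>1$, and
\[
F(\Pi_k,\Pi_{k-1})=\alpha c_k,\qquad F(\Pi_{k-1},\Pi_k)=\beta c_k,\qquad
c_k:=n\binom{n-1}{k-1}p^{k-1}(d-p)^{n-k}.
\]
Fix $1<\mu<\nu$ such that $\vartheta:=\beta\nu/\alpha<1$. The ratio
\[
\frac{c_{k+1}}{c_k}=\frac{(n-k)\,p}{k\,(d-p)}
\]
belongs to $[\mu,\nu]$ when $k/n$ lies in a fixed subinterval of $(0,1)$ of positive length. So for large $n$ there are integers $a$ and $m\geq2$, with $m=\Omega(n)$, such that
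\begin{align}\label{e-ratio}
\mu\leq c_{k+1}/c_k\leq\nu\qquad\text{for }a-2m\leq k\leq a+m.
\end{align}
Let $M=2m$, and define
\[
R_i:=\begin{cases}
\Pi_a,&i=0,\\
\Pi_{a-i}+\Pi_{a+i},&0<i<m,\\
\Pi_{a-m}+\sum_{k\geq a+m}\Pi_k,&i=m,\\
\Pi_{a-i},&m<i<2m,\\
\sum_{k\leq a-2m}\Pi_k,&i=2m.
\end{cases}
\]
These projections have sum $I$, and $F(R_i,R_{i'})=0$ for $|i-i'|>1$.

For $1\leq i\leq m$, we have $F_i^+\leq\alpha c_{a-i}+\beta c_{a+i+1}$ and $F_i^-\geq\alpha c_{a+i}$. By~\eqref{e-ratio}, it follows that $F_i^+/F_i^-\leq\mu^{-2i}+\vartheta$. For $m<i<2m$, we have $F_i^+=\alpha c_{a-i}$ and $F_i^-=\beta c_{a-i+1}$, so that $F_i^-/F_i^+\leq\vartheta$. Corollary~\ref{c-birth} gives
\[
\gst(\cD_n)\leq n\Gamma\Big(\prod_{i=1}^m(\mu^{-2i}+\vartheta)+\vartheta^{m-1}\Big).
\]
If $\beta=0$, the right-hand side is $n\Gamma\mu^{-m(m+1)}$. If $\beta>0$, it is $O(n\vartheta^m)$, because the infinite product $\prod_i(1+\mu^{-2i}/\vartheta)$ converges.
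\end{proof}

\begin{coro}\label{c-slow}
If $\cD$ is not unital, then $\gst(\cD_n)\leq e^{-\Omega(n)}$. If $\cD$ is reducible and $\kappa>0$, then $\cD$ is not unital and $\gst(\cD_n)\leq e^{-\Omega(n^2)}$.
\end{coro}
\begin{proof}
In the first case, the nonzero traceless matrix $\cD(I)$ has a negative eigenvalue. By~\eqref{e-balance}, the corresponding spectral projection $E$ satisfies $\alpha>\beta$. In the second case, let $E^\perp$ project onto a nontrivial invariant subspace. Then $\beta=0$ and $\alpha\geq\kappa>0$, and~\eqref{e-balance} shows that $\cD(I)\neq0$.
\end{proof}

By~\eqref{e-basic} and~\eqref{e-static}, this proves the upper bounds on $\gamma_n$ and the lower bounds on $\tau_n$ in Theorem~\ref{th-class}(ii) and~(iii), with constant Hamiltonians. It also proves the irreducibility statement in~(i).

\section{Contraction rate of irreducible noise}\label{sec-irr}
In this section $\cD$ is irreducible. By Burnside's theorem, the unital algebra generated by the $L_k$ is $\mM_d$. We write $\ntr:=N^{-1}\tr$, and for a positive definite matrix $g$ we put
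\[
\Ent(g):=\ntr(g\log g)-\ntr(g)\log\ntr(g).
\]

\subsection{A one-sided logarithmic Sobolev inequality}
For a positive definite matrix $f=\sum_af_ae_ae_a^*$ on $(\CC^d)^{\otimes n}$, let $w_{ab}$ be the rates of $\cD_n$ in the basis $(e_a)$, and set
\[
\cE(f):=\frac1N\sum_{a,b}w_{ab}\,(f_a-f_b)_+^2.
\]
Only the jumps towards smaller eigenvalues are counted. The reference state $I/N$ need not be stationary.

\begin{prop}\label{p-lsi}
There is $c_0>0$, independent of $n$, such that $c_0\Ent(f^2)\leq\cE(f)$ for every positive definite $f$.
\end{prop}
\begin{proof}
Let $\mathbb E_j$ be the map which applies $A\mapsto\tr(A)I/d$ at site $j$. We use the logarithmic Sobolev inequality for tensor powers of the depolarizing semigroup (\cite{TPK14}, \cite[\S3.1]{MSW16}): there is $a_d>0$, depending only on $d$, such that
\begin{align}\label{e-dep}
a_d\Ent(f^2)\leq\sum_{j=1}^n\ntr\big(f(f-\mathbb E_jf)\big).
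\end{align}
We have $\mathbb E_jf=d^{-2}\sum_UU^{(j)}fU^{(j)*}$, where $U$ ranges over the $d^2$ Weyl unitaries. Hence
\begin{align}\label{e-weyl}
\tr\big(f(f-\mathbb E_jf)\big)=\frac1{2d^2}\sum_U\|[U^{(j)},f]\|_2^2.
\end{align}

Consider the seminorm on $\mM_N$ defined by
\[
|A|_f^2:=\sum_{a,b}|\langle e_b,Ae_a\rangle|^2(f_a-f_b)_+^2
=2\iint_{s<t}\|P_s^\perp AP_t\|_2^2\,ds\,dt,
\]
where $P_t$ is the spectral projection of $f$ for $(t,\infty)$. It satisfies
\begin{align}\label{e-semi}
|I|_f=0,\qquad\|[A,f]\|_2^2=|A|_f^2+|A^*|_f^2,\qquad N\cE(f)=\sum_{j,k}|L_k^{(j)}|_f^2.
\end{align}
Inserting $I=P_z+P_z^\perp$ with $z=(s+t)/2$, we get
\[
\|P_s^\perp ABP_t\|_2\leq\|P_s^\perp AP_z\|_2\,\|B\|+\|A\|\,\|P_z^\perp BP_t\|_2.
\]
Minkowski's inequality, followed by the changes of variables $(s,t)\mapsto(s,z)$ and $(s,t)\mapsto(z,t)$, yields the Leibniz inequality
\[
|AB|_f\leq\sqrt2\,\big(|A|_f\|B\|+\|A\|\,|B|_f\big).
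\]
Every $A\in\mM_d$ is a noncommutative polynomial in the $L_k$. So there is a constant $C_A$, independent of $n$, $j$ and $f$, such that $|A^{(j)}|_f^2\leq C_A\sum_k|L_k^{(j)}|_f^2$. We apply this to the Weyl unitaries and their adjoints, and combine~\eqref{e-dep}, \eqref{e-weyl} and~\eqref{e-semi}.
\end{proof}

\subsection{Application to the memory time}
By continuity, it suffices to consider positive definite initial states when bounding $\Delta$. Such states remain positive definite. Indeed, variation of constants gives $\rho(t)\geq V(t)\rho(0)V(t)^*$, where the invertible matrix $V$ solves $\dot V=(-\mathrm{i}H-\frac12\sum_{j,k}L_k^{(j)*}L_k^{(j)})V$ with $V(0)=I$.

The next proof follows the usual derivation of reverse hypercontractivity from a logarithmic Sobolev inequality~\cite{MOS13,CKMT15}. The fact that $I/N$ is not stationary only produces an error term linear in $n$.

\begin{theo}\label{th-irr}
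Let $T:=1/c_0$ and $K:=2\log d+\Gamma T$. For every Hamiltonian and every positive definite initial state of the $n$ sites, we have $\ntr\log\rho(T)\geq-Kn$. Consequently, $\cD_n$ satisfies $1-\Delta(T)\geq e^{-3Kn}$.
\end{theo}
\begin{proof}
Let $g(t):=N\rho(t)$, with eigenvalues $g_a$. For $0\leq t<T$, put
\[
s(t):=\frac{1-c_0t}{2},\qquad Z:=\ntr g^s,\qquad G:=\frac1s\log Z.
\]
The function $G$ is locally absolutely continuous, and
\begin{align}\label{e-dotG}
Z\dot G=-\frac{c_0}{2s^2}\Ent(g^s)+\ntr(g^{s-1}\dot g).
\end{align}
By~\eqref{e-classical},
\[
\ntr(g^{s-1}\dot g)\geq\frac1N\sum_{a,b}w_{ab}\,g_a^s\,(g_a/g_b)^{1-s}-n\Gamma Z.
\]
Suppose that $y:=\log(g_a/g_b)>0$. Since $s\leq1/2$, we have
\[
(g_a/g_b)^{1-s}\geq e^{y/2}\geq\frac{y^2}8,\qquad
(g_a^{s/2}-g_b^{s/2})^2=g_a^s(1-e^{-sy/2})^2\leq g_a^s\,\frac{s^2y^2}4.
\]
Discarding the terms with $y\leq0$, we obtain
\[
\ntr(g^{s-1}\dot g)\geq\frac{\cE(g^{s/2})}{2s^2}-n\Gamma Z.
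\]
Proposition~\ref{p-lsi} and~\eqref{e-dotG} now give $\dot G\geq-n\Gamma$. We have $G(0)\geq-\log N$, because $\tr\rho(0)^{1/2}\geq1$, and $G(t)$ tends to $\ntr\log g(T)$ as $t\to T$. Hence
\[
\ntr\log\rho(T)\geq-2\log N-n\Gamma T=-Kn.
\]

The matrix $-\log\rho(T)$ is positive semidefinite. By Markov's inequality, at least $2N/3$ eigenvalues of $\rho(T)$ are at least $e^{-3Kn}$. For two solutions $\rho$ and $\sigma$, the corresponding spectral subspaces therefore contain a common unit vector $u$. Both $\rho(T)$ and $\sigma(T)$ dominate $e^{-3Kn}uu^*$, so $\frac12\|\rho(T)-\sigma(T)\|_1\leq1-e^{-3Kn}$.
\end{proof}

With~\eqref{e-basic} and Corollary~\ref{c-slow}, this proves Theorem~\ref{th-class}(ii).

\begin{proof}[Proof of Theorem~\ref{th-class}(i)]
This is the entropy argument of~\cite{ABIN96,PKSC09,MSW16}. Unitality gives $\sum_bw_{ab}=\sum_bw_{ba}$ in every basis. Let $g=N\rho$. By~\eqref{e-classical} and the inequality $\log x\leq2(\sqrt x-1)$,
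\[
\frac{d}{dt}\Ent(g)\leq\frac2N\sum_{a,b}w_{ab}(\sqrt{g_ag_b}-g_a)
=-\frac1N\sum_{a,b}w_{ab}(\sqrt{g_a}-\sqrt{g_b})^2\leq-c_0\Ent(g).
\]
Here $\Ent(g)$ is the relative entropy of $\rho$ with respect to $I/N$, which is at most $n\log d$. By Pinsker's inequality, $\Delta(t)\leq\sqrt{2n\log d}\,e^{-c_0t/2}$. Hence $\gamma_n\geq c_0/2$ and $\tau_n=O(\log n)$.

Conversely, take $H=0$. Since $\|\cD(X)\|_1\leq2\Gamma\|X\|_1$, two orthogonal states of one site are at trace distance at least $e^{-2\Gamma t}$ at time $t$. So $\gamma_n\leq2\Gamma$. Now prepare $n$ copies of one of these two states, and perform the optimal binary measurement at each site. Hoeffding's inequality gives $\Delta(t)\geq1-2\exp(-ne^{-4\Gamma t}/2)$, whence $\tau_n=\Omega(\log n)$.
\end{proof}

\section{Contraction rate of reducible noise}\label{sec-red}

\subsection{A bound in terms of words}\label{subsec-words}
In this subsection, $\cD$ is an arbitrary dissipator on $\mM_N$, of strength $\Gamma$. A {\em word} of length $j$ is a product of $j$ jump operators, the word of length $0$ being $I$. The following result replaces the exponent $N-1$ of Theorem~\ref{th-lower} by the length of the words needed to make any two vectors overlap.

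\begin{theo}\label{th-words}
Assume that $\|L_k\|\leq1$ for all $k$. Let $m\geq1$ and $\theta\in(0,1]$. Suppose that for all unit vectors $u,v$, there are words $A,B$ of length at most $m$ such that $|\langle Au,Bv\rangle|\geq\theta$. Then
\[
1-\Delta(1)\geq\frac{\eta^m}{2N},\qquad\text{where}\quad\eta:=\frac{\theta^2}{8m^2(2+\Gamma)N}.
\]
\end{theo}
\begin{proof}
Put $\lambda_i:=\eta^i/(2N)$ for $0\leq i\leq m$. Suppose that some normalized solution satisfies $\tr X(1)_+\geq1-\lambda_m$. Let $P_i(t)$ and $Q_i(t)$ be the spectral projections of $X(t)$ and $-X(t)$, respectively, for the interval $(\lambda_i,\infty)$. Both families increase with $i$, and $P_mQ_m=0$. For $t\in[0,1]$ we have $\tr X(t)_\pm\geq3/4>N\lambda_0$, so $P_0(t)$ and $Q_0(t)$ are nonzero.

For $1\leq i\leq m$, let $S_i(t):=\tr(X(t)-\lambda_iI)_+$. This is the maximum of $\tr(P(X(t)-\lambda_iI))$ over all projections, and it is attained at $P_i(t)$. By Lemma~\ref{l-envelope},
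\[
\dot S_i\leq-\lambda_{i-1}F(P_{i-1},P_i^\perp)+\Gamma N\lambda_i.
\]
Moreover, $S_i(0)\leq1$ and $S_i(1)\geq1-\lambda_m-N\lambda_i\geq1-2N\lambda_i$. Integrating, we get
\[
\int_0^1F(P_{i-1},P_i^\perp)\,dt\leq(2+\Gamma)N\eta.
\]
The same holds for the $Q_i$. So there is a time $t\in[0,1]$ at which
\begin{align}\label{e-leak}
\sum_{i=1}^m\big(F(P_{i-1},P_i^\perp)+F(Q_{i-1},Q_i^\perp)\big)\leq2m(2+\Gamma)N\eta=\frac{\theta^2}{4m}.
\end{align}

At this time, choose unit vectors $u$ and $v$ in the ranges of $P_0$ and $Q_0$. For every vector $x$ of norm at most $1$,
\[
\|P_i^\perp L_kx\|\leq F(P_{i-1},P_i^\perp)^{1/2}+\|P_{i-1}^\perp x\|.
\]
By induction, every word $A$ of length at most $m$ satisfies $\|P_m^\perp Au\|\leq\sum_{i=1}^mF(P_{i-1},P_i^\perp)^{1/2}$. The analogous bound holds for $\|Q_m^\perp Bv\|$. Since $P_m\leq Q_m^\perp$, the Cauchy--Schwarz inequality and~\eqref{e-leak} give
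\[
|\langle Au,Bv\rangle|\leq\|P_m^\perp Au\|+\|Q_m^\perp Bv\|\leq\Big(2m\cdot\frac{\theta^2}{4m}\Big)^{1/2}<\theta
\]
for all words $A,B$ of length at most $m$. This contradicts the hypothesis.
\end{proof}

\subsection{Application to independent noise}
We return to a dissipator $\cD$ on $\mM_d$. Let $\cA$ be the unital algebra generated by its jump operators. It need not be closed under adjoints. The next lemma turns the condition $\kappa>0$ into a linear condition, which passes to tensor powers.

\begin{lemma}\label{l-span}
If $\kappa>0$ and there are finitely many minimal nonzero invariant subspaces, then the matrices $A^*B$, with $A,B\in\cA$, span $\mM_d$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the Jacobson radical of $\cA$. It is a nilpotent ideal, and $\cA/\mathcal J$ is semisimple. So $S:=\{v:\mathcal Jv=0\}$ is a direct sum $S_1\oplus\dots\oplus S_q$ of minimal invariant subspaces. No two of the $S_i$ are isomorphic as $\cA$-modules, since the graphs of the multiples of an isomorphism would give infinitely many minimal invariant subspaces. By Wedderburn's theorem, the restriction map $\cA\to\bigoplus_i\operatorname{End}(S_i)$ is onto.

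Suppose that some $Z\neq0$ satisfies $\tr(A^*BZ)=0$ for all $A,B\in\cA$. Since $\mathcal J$ is nilpotent, there is $J\in\cA$ such that $JZ\neq0$ and $\mathcal JJZ=0$. The range of $JZ$ lies in $S$. By the surjectivity above, there is $C\in\cA$ whose restriction to $S$ has rank one and does not vanish on this range. Thus $CJZ=uv^*$ for some nonzero vectors $u,v$. For all $A,B\in\cA$, we get
\[
\langle Av,Bu\rangle=\tr\big(A^*(BCJ)Z\big)=0.
\]
So $\cA u$ and $\cA v$ are nonzero orthogonal invariant subspaces, which contradicts $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-class}(iii)]
By Corollary~\ref{c-slow} and~\eqref{e-basic}, it remains to show that $\cD_n$ satisfies $1-\Delta(1)\geq e^{-O(n^2)}$ under the finiteness condition. Rescaling time, we may assume that $\|L_k\|\leq1$ for all $k$.

The span of the words of length at most $j$ increases strictly with $j$ until it equals $\cA$. So the words of length at most $d^2$ span $\cA$. By Lemma~\ref{l-span}, $\mM_d$ has a basis consisting of matrices $A_\ell^*B_\ell$, where $A_\ell$ and $B_\ell$ are such words. Choose $K\geq1$ such that the coordinates of every matrix unit in this basis have $\ell_1$ norm at most $K$.

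Let $u,v$ be unit vectors of $(\CC^d)^{\otimes n}$. Each has a coordinate of modulus at least $d^{-n/2}$. So some tensor product $E$ of matrix units satisfies $|\langle u,Ev\rangle|\geq d^{-n}$. Expanding each factor of $E$ in the above basis, we find $\ell_1,\dots,\ell_n$ such that
\begin{align}\label{e-overlap}
|\langle(A_{\ell_1}\otimes\dots\otimes A_{\ell_n})u,\ (B_{\ell_1}\otimes\dots\otimes B_{\ell_n})v\rangle|\geq(dK)^{-n}.
\end{align}
Both tensor products are words of length at most $d^2n$ in the $L_k^{(j)}$. Hence Theorem~\ref{th-words} applies to $\cD_n$, with $N=d^n$, strength $n\Gamma$, $m=d^2n$ and $\theta=(dK)^{-n}$. These values give $\eta\geq e^{-O(n)}$, and so $1-\Delta(1)\geq e^{-O(n^2)}$.
\end{proof}

\begin{rem}\label{rem-finite}
Suppose that there are infinitely many minimal invariant subspaces. Then two of them are isomorphic, since $\cA$ has finitely many simple modules up to isomorphism. If these two are lines, every $L_k$ is scalar on their sum, and so $\kappa=0$. Thus, when $\kappa>0$, the finiteness condition can fail only if there are two distinct minimal invariant subspaces of dimension at least two. This is impossible when $d\leq3$. It is also impossible when the $L_k$ are simultaneously triangularizable, and in particular when there is only one jump operator.
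\end{rem}

\begin{rem}\label{rem-discrete}
In the discrete time model of~\cite{BGH13}, arbitrary unitaries alternate with the tensor power of a fixed channel $\Psi$. If $\Psi$ is an amplitude damping channel with Kraus operators $K_0,K_1$, then the products $K_i^*K_j$ span $\mM_2$. The argument leading to~\eqref{e-overlap} shows that any two outputs $\rho,\sigma$ of $\Psi^{\otimes n}$ satisfy $\tr(\rho\sigma)\geq e^{-O(n)}$. Since $\frac12\|\rho-\sigma\|_1\leq\sqrt{1-\tr(\rho\sigma)}$, a bit survives for at most $e^{O(n)}$ steps. The lifetime $e^{\Theta(n^2)}$ thus relies on controls whose speed grows with $n$.
\end{rem}

\subsection{Relation with zero-error communication}
We finally explain why a condition is needed in Theorem~\ref{th-class}(iii). A channel $\Psi$ can transmit one bit without error in $n$ uses if and only if $\delta(\Psi^{\otimes n})=1$.

\begin{prop}\label{p-zero}
For every quantum channel $\Psi$ on $\mM_p$, with $p\geq2$ and finite dimensional output, there is a dissipator $\cD$ such that, for all $n\geq1$, we have $\gamma_n=0$ if and only if $\delta(\Psi^{\otimes n})=1$.
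\end{prop}
\begin{proof}
Let $K_1,\dots,K_s$ be Kraus operators of $\Psi$, and let $\mathcal S$ be the span of the $K_i^*K_j$. Two pure inputs $x,y$ of $\Psi^{\otimes n}$ have orthogonal outputs if and only if $\langle x,By\rangle=0$ for all $B\in\mathcal S^{\otimes n}$. So $\delta(\Psi^{\otimes n})=1$ if and only if such nonzero vectors exist.

On $\CC^s\otimes\CC^p$, define a positive definite matrix and jump operators by
\[
G:=I+\sum_{i,j}e_ie_j^*\otimes K_i^*K_j,\qquad L_{ij}:=G^{1/2}(e_ie_j^*\otimes I)G^{-1/2}.
\]
The blocks of $G$ span $\mathcal S$, because $\sum_iK_i^*K_i=I$. After reordering the tensor factors, the invariant subspaces of $\cD_n$ are the spaces $(G^{1/2})^{\otimes n}((\CC^s)^{\otimes n}\otimes V)$, where $V$ is a subspace of $(\CC^p)^{\otimes n}$. Those associated with $V$ and $V'$ are orthogonal if and only if $V\perp BV'$ for every block $B$ of $G^{\otimes n}$, that is, for every $B\in\mathcal S^{\otimes n}$. We conclude by applying Theorem~\ref{th-general} to $\cD_n$.
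\end{proof}

\begin{rem}
There are channels with $\delta(\Psi)<1$ and $\delta(\Psi\otimes\Psi)=1$; this is the superactivation of the one-shot zero-error capacity~\cite{Dua09,CCH11,SS15}. Proposition~\ref{p-zero} turns them into dissipators with $\gamma_1>0$ and $\gamma_2=0$. So Hamiltonian-independent contractivity is not preserved in general by taking independent copies. By Theorem~\ref{th-class}, it is preserved when there are finitely many minimal invariant subspaces.
\end{rem}

\end{document}
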